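\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\pred}{\mathsf{D}}
\DeclareMathOperator{\supp}{\mathsf{S}}
\DeclareMathOperator{\HQ}{HQ}

\begin{document}

\title[Rational smoothness and triangle avoidance]{A short proof of the Richmond--Slofstra theorem on triangle group avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richmond and Slofstra showed that, in a Coxeter group avoiding certain rank $3$ parabolic subgroups, the first four and last four coefficients of the Poincar\'e polynomial decide whether an element is rationally smooth. We give a short, elementary proof of this result and of the factorization theorem behind it. The condition that governs a Grassmannian factor survives the removal of its first two letters. One induction then classifies the factors, and one recurrence computes their Poincar\'e polynomials.
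\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. Write $e$ for the identity, $\ell$ for length, $\leq$ for Bruhat order, and $m_{st}$ for the order of $st$, where $s,t\in S$. The \emph{Poincar\'e polynomial} of $w\in W$ is
\[
P_w(q)=\sum_{x\leq w}q^{\ell(x)}=\sum_i a_iq^i,
\]
and $w$ is called \emph{palindromic}, or \emph{rationally smooth}, if $a_i=a_{\ell(w)-i}$ for every $i$.

The second name comes from geometry. When $W$ is a Weyl group, a theorem of Carrell and Peterson identifies the palindromic elements as those with rationally smooth Schubert varieties \cite{Ca94}. These elements are described by pattern avoidance in finite Weyl groups \cite{LS90,BP05} and in affine type $A$ \cite{BC12}.

Richmond and Slofstra \cite{RS14} treated a large family of groups lying mostly outside these cases. Say that $W$ \emph{avoids the triangle} $(a,b,c)$ if no three distinct generators $r,s,t$ satisfy $(m_{rs},m_{rt},m_{st})=(a,b,c)$. Their family consists of the groups avoiding every triangle in
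\[
\HQ:=\{(2,b,c)\mid 3\leq b<\infty,\ 3\leq c\leq\infty\}.
\]
It includes all right-angled groups and all groups in which no two generators commute.

\begin{defn}
An element $w$ is \emph{$k$-palindromic} if the equality $a_i=a_{\ell(w)-i}$ holds for $0\leq i<k$.
\end{defn}

Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{RS14}}]\label{T:main}
Suppose that $W$ avoids every triangle in $\HQ$. Then all $4$-palindromic elements of $W$ are palindromic.

If in addition $W$ avoids $(3,3,c)$ whenever $3<c<\infty$, then all $2$-palindromic elements of $W$ are palindromic.
\end{theorem}

For finite simply laced groups, Billey and Postnikov \cite{BP05} conjectured a criterion of the same kind, with $k$ depending on the rank. It was proved by Gaetz and Gao \cite{GG23}.

As in \cite{RS14}, we deduce Theorem \ref{T:main} by factoring a $2$-palindromic element as $w=uv$, where $u$ involves one generator fewer than $w$. The factorization turns out to be a Billey--Postnikov decomposition; see \cite{OR24} for a survey, and \cite{GG25} for a palindromic element of type $\widetilde C_2$ with no such factorization. The difficulty lies in determining $v$. The argument of \cite[Section 6]{RS14}, which is the only earlier one we know, first bounds the support of $v$ by studying a longest prefix with distinct letters. It then tracks descent sets along a longest spiral prefix, analyzes the remaining letters, and finally establishes the Billey--Postnikov property. The three resulting families are counted separately, one of them by a result of Mitchell \cite{Mi86} on affine Grassmannians.

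The new observation here is that the relevant property of the pair $(u,v)$ is preserved when the first two letters of $v$ are moved into $u$. It is therefore enough to understand how $v$ starts, and one induction (Proposition \ref{P:step}) replaces the analysis of long words. The same two-letter step gives a recurrence (Lemma \ref{L:poly}) that covers all three families. We use only textbook properties of Coxeter groups, and need neither Mitchell's result nor the classification of finite Coxeter groups. The preliminary lemmas in Sections \ref{S:background} and \ref{S:descents} are versions of lemmas in \cite{BP05,RS14}, and we prove each of them.

\subsection{Organization}
Section \ref{S:background} fixes notation and proves three general lemmas. Section \ref{S:factor} states the factorization theorem and derives Theorem \ref{T:main} from it. Section \ref{S:descents} concerns descent sets, and Section \ref{S:proof} contains the induction proving the factorization theorem.

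\section{Background and notation}\label{S:background}

In this section $W$ is arbitrary. A product $xy$ is \emph{reduced} if $\ell(xy)=\ell(x)+\ell(y)$. We then say that $xy$ \emph{begins with} $x$, or that $x$ is a \emph{prefix} of $xy$. We write $D_L(w)$ and $D_R(w)$ for the left and right descent sets of $w$, and
\[
\supp(w):=\{s\in S\mid s\leq w\},\qquad \pred(w):=\{x\leq w\mid \ell(x)=\ell(w)-1\}
\]
for its \emph{support} and its set of \emph{divisors}. Thus $w$ is $2$-palindromic exactly when $|\pred(w)|=|\supp(w)|$.

For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let $W^J$ be the set of elements with no left descent in $J$. We abbreviate $W_{\{r,s\}}$ to $W_{rs}$, and similarly for three generators. For $r\in S$, put
\[
G_r:=W^{S\setminus\{r\}},\qquad Q_v(q):=\sum_{x\in G_r,\ x\leq v}q^{\ell(x)}\quad\text{for }v\in G_r.
\]
When $2\leq m_{st}<\infty$, the \emph{block} $B_{st}$ is the alternating product $sts\cdots$ with $m_{st}-1$ letters. The longest element of $W_{st}$ is then $tB_{st}=sB_{ts}$.

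We use the following standard facts, together with their left-right mirror images.

\begin{itemize}
\item[(F1)] Each $w\in W$ has a unique \emph{parabolic decomposition} $w=zy$ with $z\in W_J$ and $y\in W^J$. This product is reduced, and the map $w\mapsto y$ preserves Bruhat order \cite[Propositions 2.4.4 and 2.5.1]{BB05}. Consequently $w$ and $z$ have the same prefixes in $W_J$, and $D_L(w)\cap J=D_L(z)$.

\item[(F2)] Let $r,t\in S$ be distinct and let $rx$ be reduced. Then $t\in D_L(rx)$ if and only if $m_{rt}<\infty$ and $x$ begins with $B_{tr}$. In that case $t\in D_L(x)$. This is (F1) for $J=\{r,t\}$, since only a longest element of $W_{rt}$ has two left descents.

\item[(F3)] The elements below $w$ are the products of subwords of any fixed reduced word for $w$, and the subwords may be taken reduced. If $x\leq u$ and $s\in D_R(u)$, then $xs\leq u$ \cite[Section 2.2]{BB05}.
\end{itemize}

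The first lemma is the part of the Billey--Postnikov criterion that we need; compare \cite[Theorem 6.4]{BP05} and \cite[Lemma 2.2]{RS14}.

\begin{lemma}\label{L:BP}
Let $u\in W_{S\setminus\{r\}}$ and $v\in G_r$. If $\supp(v)\setminus\{r\}\subseteq D_R(u)$, then $P_{uv}=P_uQ_v$.
\end{lemma}

\begin{proof}
Let $z\in W_{S\setminus\{r\}}$ and $y\in G_r$. If $z\leq u$ and $y\leq v$, then $zy\leq uv$ by (F3). Conversely, suppose that $zy\leq uv$. Then $y\leq v$ by (F1). Since $z\leq uv$ and $r\notin\supp(z)$, we can write $z$ as an element below $u$ followed by letters from $\supp(v)\setminus\{r\}$. These letters are right descents of $u$, so $z\leq u$ by (F3).
\end{proof}

\begin{defn}
A \emph{Grassmannian factorization} of $w$ at $r\in\supp(w)$ is a parabolic decomposition $w=uv$ with respect to $S\setminus\{r\}$ in which $\supp(u)=\supp(w)\setminus\{r\}$.
\end{defn}

The next lemma is \cite[Lemma 2.5]{RS14} when $J=\emptyset$; for crystallographic groups, stronger inequalities appear in \cite{BE09}. We will use the case $J\neq\emptyset$ to bound the support of $v$.

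\begin{lemma}\label{L:count}
If $w\in W^J$, then $|\pred(w)\cap W^J|\geq|\supp(w)\setminus J|$. Moreover, every $w\neq e$ has a Grassmannian factorization.
\end{lemma}

\begin{proof}
We induct on $|\supp(w)\setminus J|$, which we may assume is positive. In a reduced word for $w$, let $r$ be the letter outside $J$ whose first occurrence comes last. Let $w=uv$ be the parabolic decomposition with respect to $S\setminus\{r\}$. By (F1), the part of the word before the first $r$ is a prefix of $u$. Hence $\supp(u)\setminus J=\supp(w)\setminus(J\cup\{r\})$. For $J=\emptyset$ this proves the second assertion.

Prefixes of $w$ lie in $W^J$, so by induction $u$ has at least $|\supp(w)\setminus J|-1$ divisors $u'\in W^J$. By (F1), each gives a divisor $u'v\in W^J$ of $w$. Deleting the last letter of $v$ gives one more, which lies outside the coset $W_{S\setminus\{r\}}v$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 2.6]{RS14}}]\label{L:one}
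Let $w=uv$ be a Grassmannian factorization of a $2$-palindromic element. Then $u$ is $2$-palindromic, and $uv'$ is reduced for exactly one $v'\in\pred(v)$.
\end{lemma}

\begin{proof}
Let $n\geq1$ be the number of such $v'$. The products $uv'$ are divisors of $w$, and they lie outside the coset containing the divisors $\pred(u)v$. By Lemma \ref{L:count},
\[
|\supp(u)|+1=|\supp(w)|=|\pred(w)|\geq|\pred(u)|+n\geq|\supp(u)|+n.
\]
So $n=1$ and equality holds throughout.
\end{proof}

\section{The factorization theorem}\label{S:factor}

Let $r,s,t$ be pairwise non-commuting generators, and let $k\geq0$ and $3\leq m<\infty$. Suppose that, in the periodic sequence
\[
B_{rs},\ B_{tr},\ B_{st},\ B_{rs},\ B_{tr},\ B_{st},\ \ldots,
\]
the first $k$ blocks have length $2$ and the next has length $m-1$. (Later blocks need not be defined.) We call the product of these $k+1$ blocks a \emph{block spiral of type $(k,m)$} on $(r,s,t)$. For $k\geq1$, it equals $rs$ times a block spiral of type $(k-1,m)$ on $(t,r,s)$.

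\begin{theorem}\label{T:factor}
Suppose that $W$ avoids every triangle in $\HQ$. Let $w$ be $2$-palindromic, and let $w=uv$ be a Grassmannian factorization at $r$. Then $\supp(v)\setminus\{r\}\subseteq D_R(u)$, and hence $P_w=P_uQ_v$. Moreover, either $|\supp(v)|\leq2$, or $v$ is a block spiral of type $(k,m)$ with $k\geq1$.
\end{theorem}

This is a restatement of \cite[Theorem 3.1]{RS14}, and we prove it in Section \ref{S:proof}. Here we compute the factors $Q_v$. Write $[n]:=1+q+\cdots+q^{n-1}$. If $v\in G_r$ and $|\supp(v)|\leq2$, then the elements of $G_r$ below $v$ are the prefixes of $v$, so
\begin{equation}\label{E:chain}
Q_v=[\ell(v)+1].
\end{equation}
For block spirals we use Lemma \ref{L:grass} below, whose proof is independent of this section.

\begin{lemma}\label{L:poly}
A block spiral $v$ of type $(k,m)$ on $(r,s,t)$ lies in $G_r$, and $Q_v=Q_{k,m}$, where
\[
Q_{0,m}=[m],\qquad Q_{k,m}=[m+k-1]+q^2Q_{k-1,m}\quad(k\geq1).
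\]
\end{lemma}

\begin{proof}
We may assume that $S=\{r,s,t\}$. We induct on $k$, proving also that the elements which do not begin with $B_{rs}$ contribute $[m+k-1]$ to $Q_v$. For $k=0$, both statements follow from \eqref{E:chain}.

Let $k\geq1$, so that $m_{rs}=3$ and $v=rsv_1$, where $v_1\in G_t$ is a block spiral of type $(k-1,m)$ on $(t,r,s)$. Lemma \ref{L:grass} gives $rsG_t\subseteq G_r$, so $v\in G_r$. The parabolic decomposition of an element of $G_r$ with respect to $\{r,s\}$ has the form $zy$ with $z\in\{e,r,rs\}$ and $y\in G_t$. By (F1) and (F3), such a product lies below $v$ if and only if $y\leq v_1$. It remains to see which of these products lie in $G_r$.

If $z=e$, we need $y=e$. If $z=r$, then by (F2) the condition is that $y$ not begin with $B_{tr}$. By induction, these two cases contribute $1+q[m+k-2]=[m+k-1]$. They account for exactly the elements not beginning with $B_{rs}=rs$. If $z=rs$, every $y$ is allowed, and the contribution is $q^2Q_{k-1,m}$.
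\end{proof}

\subsection*{Proof of Theorem \ref{T:main}}
For a polynomial $f$ of degree $d$, put $f^*(q):=q^df(q^{-1})$. Then $(fg)^*=f^*g^*$, and $w$ is $j$-palindromic exactly when $P_w^*\equiv P_w\pmod{q^j}$.

Let $w$ be $2$-palindromic. Repeated use of Lemmas \ref{L:count} and \ref{L:one} and Theorem \ref{T:factor} expresses $P_w$ as a product of polynomials $[n]$ and polynomials $Q_{k,m}$, $k\geq1$, coming from block spirals in $W$. The recurrence gives
\[
Q_{1,m}=(1+q^2)[m]\qquad\text{and}\qquad Q_{k,3}=\frac{[k+2][k+3]}{[2]},
\]
the latter because $[2]+q^2[k+1]=[k+3]$. These polynomials, like $[n]$, satisfy $f^*=f$. If $k\geq3$, then all three blocks have length $2$, so $m=3$. The only remaining case is $k=2$ with $3<m<\infty$, which requires the triangle $(3,3,m)$. Here
\[
Q_{2,m}=[m+1]+(q^2+q^4)[m],\qquad Q_{2,m}^*=q^3[m+1]+(1+q^2)[m],
\]
and so $Q_{2,m}^*-Q_{2,m}=q^3-q^m\equiv q^3\pmod{q^4}$.

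Let $N$ be the number of factors of this last kind. All factors have constant term $1$, so
\begin{equation}\label{E:defect}
P_w^*\equiv P_w+Nq^3\pmod{q^4}.
\end{equation}
If $w$ is $4$-palindromic, then $N=0$ by \eqref{E:defect}. If $W$ avoids $(3,3,c)$ for all $3<c<\infty$, then again $N=0$. In both cases every factor satisfies $f^*=f$, and $w$ is palindromic.\qed

\subsection{An example}
Let $(m_{rs},m_{rt},m_{st})=(3,3,m)$ with $3<m<\infty$. Let $u$ be the longest element of $W_{st}$ and let $v=(rs)(tr)B_{st}$. Lemmas \ref{L:BP} and \ref{L:poly} give $P_{uv}=[2][m]Q_{2,m}$, so $uv$ is $3$-palindromic but not $4$-palindromic. Thus the number $4$ in Theorem \ref{T:main} cannot be lowered, and each triangle excluded in its second part must be excluded. The case $m=4$ is \cite[Example 3.4]{RS14}.

\section{Descent sets in groups avoiding \texorpdfstring{$\HQ$}{HQ}}\label{S:descents}

From now on $W$ avoids every triangle in $\HQ$. We use this hypothesis in the following form.
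\begin{itemize}
\item[(H)] If $3\leq m_{st}<\infty$, then each generator outside $\{s,t\}$ commutes with both of $s,t$ or with neither.
\end{itemize}
When $m_{rs}\geq3$, put $C_{rs}:=\{t\in S\mid m_{rt}=m_{st}=2\}$ and $I_{rs}:=\{r,s\}\cup C_{rs}$. The two lemmas below are forms of \cite[Lemma 5.3]{RS14}.

\begin{lemma}\label{L:descent}
If $m_{rs}\geq3$ and $x$ begins with $rs$, then $D_L(x)\subseteq I_{rs}$.
\end{lemma}

\begin{proof}
We induct on $\ell(x)$. Write $x=rx'$ and let $t\in D_L(x)\setminus\{r,s\}$. By (F2), $m_{rt}<\infty$ and $x'$ begins with $B_{tr}$. So $s$ and $t$ are both left descents of $x'$, and $m_{st}<\infty$. If $m_{rt}\geq3$, then $x'$ begins with $tr$, and induction gives $s\in C_{tr}$, contrary to $m_{rs}\geq3$. Thus $r$ commutes with $t$ but not with $s$, and (H) forces $m_{st}=2$.
\end{proof}

\begin{lemma}\label{L:grass}
Let $z=rsr\cdots$ be an alternating product of $n$ letters, where $2\leq n<m_{rs}$, and let $y\in W^{\{r,s\}}$. Then $zy\in G_r$ if and only if $y\in W^{I_{rs}}$.
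\end{lemma}

\begin{proof}
Let $y=hy'$ be the parabolic decomposition with respect to $I_{rs}$. Since $W_{I_{rs}}=W_{rs}\times W_{C_{rs}}$ and $y\in W^{\{r,s\}}$, we have $h\in W_{C_{rs}}$. Lemma \ref{L:descent} and (F1) give $D_L(zy)=D_L(zh)=\{r\}\cup D_L(h)$. This equals $\{r\}$ exactly when $h=e$.
\end{proof}

\section{Proof of Theorem \ref{T:factor}}\label{S:proof}

We isolate the properties of a Grassmannian factorization that can be carried through an induction. The definition allows $r$ to occur in $u$.

\begin{defn}
A pair $(u,v)$ with $e\neq v\in G_r$ is \emph{tight at $r$} if $ux$ is reduced for every $x\in G_r$, and $uv'$ is reduced for exactly one $v'\in\pred(v)$.
\end{defn}

This $v'$ must be the element obtained by deleting the last letter from any reduced word for $v$. Tightness passes to suffixes as follows.

\begin{lemma}\label{L:shift}
Let $(u,v)$ be tight at $r$, and let $v=py$ with $e\neq y\in G_t$. Suppose that $px$ is reduced and lies in $G_r$ for every $x\in G_t$. Then $(up,y)$ is tight at $t$.
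\end{lemma}

\begin{proof}
For $x\in G_t$ we have $\ell(upx)=\ell(u)+\ell(p)+\ell(x)$, so $up$ and $(up)x$ are reduced. If $y'\in\pred(y)$ and $(up)y'$ is reduced, then $py'\in\pred(v)$ and $u(py')$ is reduced. So there is at most one such $y'$, and deleting the last letter of $y$ gives one.
\end{proof}

\begin{prop}\label{P:step}
Let $(u,v)$ be tight at $r$, and suppose that $v$ begins with $rs$, where $s\in S\setminus\{r\}$. Then $s\in D_R(u)$. Moreover, either $v\in W_{rs}$, or there is a generator $t$ such that
\begin{enumerate}
\item $\supp(v)=\{r,s,t\}$, with $m_{rs}=3$, $3\leq m_{rt}<\infty$ and $m_{st}\geq3$; and
\item $v=(rs)y$ is reduced, where $y$ begins with $B_{tr}$ and $(urs,y)$ is tight at $t$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $\ell(v)$. Tightness gives $r\notin D_R(u)$. So, by the mirror image of (F1),
\begin{equation}\label{E:test}
\text{if $ux$ is not reduced for some $x\in W_{rs}$, then $s\in D_R(u)$.}
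\end{equation}
Let $v=zy$ be the parabolic decomposition with respect to $\{r,s\}$. As $v\in G_r$, we have $z=rsr\cdots$ with $2\leq\ell(z)<m_{rs}$. If $y=e$, then $v$ has two divisors, both in $W_{rs}$, and tightness and \eqref{E:test} finish the proof.

Assume that $y\neq e$. Deleting the last letter of $y$ takes $v$ out of the coset $W_{rs}y$, so none of the divisors in that coset has a reduced product with $u$. That is,
\begin{equation}\label{E:blocked}
\text{for $z'\in\pred(z)$, the product $u(z'y)$ is not reduced, and hence $z'y\notin G_r$.}
\end{equation}

\emph{Step 1: removing two letters.}
Put $I=I_{rs}$. By Lemma \ref{L:grass}, $y\in W^I$. If $\ell(z)\geq3$, the same lemma shows that deleting the last letter of $z$ gives $z'y\in G_r$, contrary to \eqref{E:blocked}. Hence $z=rs$.

For every $x\in W^I$, the product $(rs)x$ is reduced and lies in $G_r$, again by Lemma \ref{L:grass}. Since $v$ has only one divisor in $G_r$, it follows that $y$ has only one divisor in $W^I$. Lemma \ref{L:count} now gives $|\supp(y)\setminus I|\leq1$. As $D_L(y)$ is a nonempty subset of $\supp(y)\setminus I$, there is a generator $t$ with
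\[
D_L(y)=\supp(y)\setminus I=\{t\}.
\]
Since $G_t\subseteq W^I$, Lemma \ref{L:shift} shows that $(urs,y)$ is tight at $t$. By \eqref{E:blocked}, $ry$ has a left descent other than $r$. By (F2), this descent is $t$, we have $m_{rt}<\infty$, and $y$ begins with $B_{tr}$.

\smallskip

\emph{Step 2: $r$ and $t$ do not commute.}
Suppose that $m_{rt}=2$. Since $t\notin I$, we have $m_{st}\geq3$, and (H) forces $m_{rs}=m_{st}=\infty$. By (F2), it follows that $sy\in G_s$, and that the reduced product $rx$ lies in $G_r$ for every $x\in G_s$. So $(ur,sy)$ is tight at $s$ by Lemma \ref{L:shift}. Now $sy$ begins with $st$ and $m_{st}\neq3$, so induction gives $sy\in W_{st}$ and $t\in D_R(ur)$. The mirror image of (F2) then gives $t\in D_R(u)$.

Write $u=u_1u_0$ with $u_0\in W_{st}$ and $u_1$ minimal in $uW_{st}$. In the infinite dihedral group $W_{st}$, the element $u_0$ ends with $t$ and $sy$ begins with $s$, so $u_0(sy)$ is reduced. Hence $u(sy)$ is reduced, contrary to \eqref{E:blocked}.

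\smallskip

\emph{Step 3: conclusion.}
We now have $3\leq m_{rt}<\infty$. By (H), $t$ does not commute with $s$, but commutes with every element of $C_{rs}$. Since $\supp(v)\subseteq I\cup\{t\}$, the element $v$ lies in $W_{rst}\times W_{C_{rs}}$. It has no left descent in $C_{rs}$, so $\supp(v)=\{r,s,t\}$.

Finally, $y$ begins with $tr$, so induction applied to $(urs,y)$ gives $r\in D_R(urs)$. Thus $u(rsr)$ is not reduced. By \eqref{E:test} we get $s\in D_R(u)$. By tightness we get $rsr\notin G_r$, which means that $m_{rs}=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:factor}]
The pair $(u,v)$ is tight at $r$ by (F1) and Lemma \ref{L:one}. The case $v=r$ is immediate, so let $v$ begin with $rs$. By Proposition \ref{P:step}, $s\in D_R(u)$. This settles the case $v\in W_{rs}$, and we may assume that $v=rsy$ satisfies (1) and (2).

For any tight pair satisfying (1) and (2), the element $v$ is a block spiral on $(r,s,t)$ with $k\geq1$. Indeed, if $y\in W_{tr}$, then $y=B_{tr}$, because $y$ begins with $B_{tr}$ and has only one left descent. Otherwise, Proposition \ref{P:step} shows that $(urs,y)$ satisfies (1) and (2) with $(t,r,s)$ in place of $(r,s,t)$, and we apply induction on length. In either case $y$ is a block spiral on $(t,r,s)$, and $v=B_{rs}y$ is as claimed.

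It remains to show that $t\in D_R(u)$. The parabolic decomposition of $y$ with respect to $\{r,t\}$ has the form $y=B_{tr}y_1$, so
\[
ry=rB_{tr}y_1=tB_{rt}y_1.
\]
Lemma \ref{L:grass}, applied inside $W_{rst}$, gives $B_{rt}y_1\in G_r$. If $t\notin D_R(u)$, then $ut$ is an element of $W_{S\setminus\{r\}}$ of length $\ell(u)+1$. By (F1), the element $u(ry)=(ut)(B_{rt}y_1)$ then has length $\ell(u)+\ell(ry)$, contrary to \eqref{E:blocked}. Hence $\supp(v)\setminus\{r\}\subseteq D_R(u)$, and Lemma \ref{L:BP} gives $P_w=P_uQ_v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC12} S. Billey and A. Crites, \emph{Pattern characterization of rationally smooth affine Schubert varieties of type $A$}, J. Algebra \textbf{361} (2012), 107--133.

\bibitem{BP05} S. Billey and A. Postnikov, \emph{Smoothness of Schubert varieties via patterns in root subsystems}, Adv. in Appl. Math. \textbf{34} (2005), 447--466.

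\bibitem{BB05} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BE09} A. Bj\"orner and T. Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. (2) \textbf{170} (2009), 799--817.

\bibitem{Ca94} J. B. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. \textbf{56}, Part 1 (1994), 53--61.

\bibitem{GG23} C. Gaetz and Y. Gao, \emph{On the minimal power of $q$ in a Kazhdan--Lusztig polynomial}, arXiv:2303.13695.

\bibitem{GG25} C. Gaetz and Y. Gao, \emph{Billey--Postnikov posets, rationally smooth Schubert varieties, and Poincar\'e duality}, arXiv:2512.08168.

\bibitem{LS90} V. Lakshmibai and B. Sandhya, \emph{Criterion for smoothness of Schubert varieties in $SL(n)/B$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{100} (1990), 45--52.

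\bibitem{Mi86} S. A. Mitchell, \emph{A filtration of the loops on $SU(n)$ by Schubert varieties}, Math. Z. \textbf{193} (1986), 347--362.

\bibitem{OR24} S. Oh and E. Richmond, \emph{Coxeter groups and Billey--Postnikov decompositions}, arXiv:2409.03096.

\bibitem{RS14} E. Richmond and W. Slofstra, \emph{Rationally smooth elements of Coxeter groups and triangle group avoidance}, J. Algebraic Combin. \textbf{39} (2014), 659--681. Statement numbers refer to arXiv:1206.5746.

\end{thebibliography}

\end{document}
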